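\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,float}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cms}{\textnormal{cms}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The cyclic matching sequenceability of regular graphs\\ is asymptotically half their order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cms(G)$ be the greatest $s$ such that the edges of a graph $G$ can be arranged in a circle with any $s$ successive edges pairwise disjoint. We prove that $\cms(G)\geq(\frac12-O(\sqrt{\log k/k}))n$ for every $k$-regular graph $G$ of order $n$. The constant $\frac12$ is best possible and replaces the constant $\frac{31}{98}$ of Horsley and Mammoliti. We also improve their lower bounds for each fixed $k\geq3$ and large $n$, and obtain upper bounds that answer both of their questions in the negative.
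\end{abstract}

\section{Introduction}

Arrange the edges of a simple graph $G$ in a circle so that any $s$ successive edges are pairwise disjoint. The greatest $s$ for which this can be done is the \emph{cyclic matching sequenceability} $\cms(G)$. The linear version of this parameter is due to Alspach~\cite{Als}, who evaluated it for complete graphs, and was studied for general graphs by Chiba and Nakano~\cite{ChiNa}. The cyclic version was named by Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS}, who showed that $\cms(K_n)=\lfloor\frac{n-2}{2}\rfloor$ for $n\geq4$. Such orderings also arise in scheduling tournaments at a single venue~\cite{Suk}.

Write $\cms(n,k)$ for the least value of $\cms(G)$ among $k$-regular graphs of order $n$, and $\cms_1(n,k)$ for the least value among those that are \emph{class 1}, that is, have chromatic index $k$. We always assume that $nk$ is even in the first case and that $n$ is even in the second. Terms $o(n)$ refer to fixed $k$ and $n\to\infty$. To our knowledge, the best bounds to date are those of Horsley and Mammoliti~\cite[Theorem~1]{HM}, who proved that, for $k\geq3$ and $n\geq6(k+1)$,
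\begin{alignat}{2}
\max\left\{\tfrac{k(5k-3)}{4(k+1)(4k-3)}n-6,\ \tfrac{31k}{98(k+1)}n-o(n)\right\}&\leq\cms(n,k)&&\leq\tfrac{kn}{2(k+1)},\label{eq:old}\\
\max\left\{\tfrac{5k-8}{4(4k-7)}n-6,\ \tfrac{31}{98}n-o(n)\right\}&\leq\cms_1(n,k)&&\leq\tfrac{n-1}{2}.\label{eq:old1}
\end{alignat}
They asked, of each of the two upper bounds, whether it is attained up to $o(n)$. Our main result improves both sides of \eqref{eq:old} and \eqref{eq:old1}.

\begin{thm}\label{thm:main}
There are an absolute constant $C$ and numbers $\sigma_k\geq\frac1{20}$, with $\sigma_k\to\frac32$ as $k\to\infty$, such that for each $k\geq3$ and all sufficiently large $n$,
\begin{alignat*}{2}
\max\left\{\tfrac{3k}{8(k+1)}n-o(n),\ \Big(\tfrac12-C\sqrt{\tfrac{\log k}{k}}\Big)n\right\}&\leq\cms(n,k)&&\leq\frac{kn}{2(k+\max\{1,\sigma_k\})},\\
\max\left\{\tfrac38n-o(n),\ \Big(\tfrac12-C\sqrt{\tfrac{\log k}{k}}\Big)n\right\}&\leq\cms_1(n,k)&&\leq\frac{kn}{2(k+\sigma_k)}.
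\end{alignat*}
\end{thm}

For every $k\geq3$, both lower bounds have a larger coefficient of $n$ than those in \eqref{eq:old} and \eqref{eq:old1}, and as $k$ grows these coefficients tend to $\frac12$ rather than $\frac{31}{98}$. The upper bounds show that the question of Horsley and Mammoliti about $\cms_1(n,k)$ has a negative answer for every $k\geq3$, and that their question about $\cms(n,k)$ has a negative answer for all sufficiently large $k$.

Theorem~\ref{thm:main} is assembled from three results. The first places no restriction on $n$.

\begin{thm}\label{thm:large}
There is an absolute constant $C$ such that every $k$-regular graph $G$ of order $n$, with $k\geq3$, satisfies $\cms(G)\geq\big(\frac12-C\sqrt{\log k/k}\big)n$.
\end{thm}

The second does not require regularity. For fixed chromatic index it raises the factor $\frac12$ in the lower bound of \cite[Theorem~3]{HM} to $\frac34$.

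\begin{thm}\label{thm:general}
Fix $c\geq1$. If $G$ has chromatic index $c$ and $m$ edges, then $\cms(G)\geq(\frac34-o(1))\frac mc$ as $m\to\infty$.
\end{thm}

The third says that expansion is an obstruction. If the adjacency matrix of a $k$-regular graph $G$ has eigenvalues $k=\lambda_1\geq\dots\geq\lambda_n$, let $\lambda(G)=\max_{i\geq2}|\lambda_i|$.

\begin{thm}\label{thm:upper}
For each $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the following hold for every $k$-regular graph $G$ of order $n$ with $k\geq3$.
\begin{itemize}[itemsep=0mm]
\item[\textup{(i)}] If $\lambda(G)\leq0.95k$, then $\cms(G)\leq\frac{kn}{2(k+1/20)}$.
\item[\textup{(ii)}] If $\lambda(G)\leq\delta k$, then $\cms(G)\leq\frac{kn}{2(k+3/2-\varepsilon)}$.
\end{itemize}
\end{thm}

Section~\ref{sec:prelim} collects notation and the results we quote, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. In Section~\ref{sec:given} we order a regular graph that is equipped with a structure we call a schedule, and in Section~\ref{sec:find} we construct schedules and deduce Theorem~\ref{thm:large}. Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}.

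\section{Preliminaries}\label{sec:prelim}

All graphs are simple, $N(u)$ is the set of neighbours of $u$, and logarithms are natural. We identify a matching with its edge set. An \emph{ordering} of a set of $m$ edges is a bijection $\ell$ from it to $\{0,\dots,m-1\}$. The \emph{forward distance} from $e$ to $e'$ is the least positive integer congruent to $\ell(e')-\ell(e)$ modulo $m$. Thus, for $s\leq m$, we have $\cms(G)\geq s$ exactly when $E(G)$ has an ordering in which all forward distances between adjacent edges are at least $s$.

Both of our constructions concatenate ordered matchings, as in \cite{Als,BKMS,HM,Ma}. We use the following form of this principle (compare \cite[Proposition~2.2]{HM}).

\begin{lem}\label{lem:concat}
Let $\{M_i:i\in\Z_c\}$ be a partition of $E(G)$ into matchings, each of size at least $N$, let $\ell_i$ be an ordering of $M_i$, and let $D\geq0$. If $\ell_i(e)-\ell_{i+1}(e')\leq D$ whenever $e\in M_i$ and $e'\in M_{i+1}$ are adjacent, then $\cms(G)\geq N-D$.
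\end{lem}

\begin{proof}
List $M_0,\dots,M_{c-1}$ in turn, each in its given order. Let $e\in M_i$ be adjacent to $e'$, so that $e'\notin M_i$. If $e'\in M_{i+1}$, the forward distance from $e$ to $e'$ is $|M_i|-\ell_i(e)+\ell_{i+1}(e')\geq N-D$. Otherwise it exceeds $|M_{i+1}|$.
\end{proof}

\begin{lem}[\cite{McD,Viz}]\label{lem:equit}
A graph of maximum degree $\Delta$ has chromatic index at most $\Delta+1$. If $c$ is at least the chromatic index, its edges can be partitioned into $c$ matchings whose sizes differ by at most $1$.
\end{lem}

\begin{lem}[Beck and Fiala~\cite{BF}]\label{lem:BF}
Let $\mathcal S$ be a family of subsets of a finite set $E$, with each element in at most two members of $\mathcal S$. For every $y\in[0,1]^E$ there is a $\hat y\in\{0,1\}^E$ such that $|\sum_{e\in S}(y_e-\hat y_e)|\leq2$ for all $S\in\mathcal S$.
\end{lem}

\begin{lem}[de la Pe\~na and Montgomery-Smith~\cite{dlPM}]\label{lem:decouple}
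For each $r$ there is a constant $C_r$ with the following property. Let $(a_v)$ be a finite family of independent random variables, and let $(a^{1}_v),\dots,(a^{r}_v)$ be independent copies of it. For real functions $f_{v_1\dots v_r}$ let
\[
S=\sum f_{v_1\dots v_r}(a_{v_1},\dots,a_{v_r}),\qquad S'=\sum f_{v_1\dots v_r}(a^1_{v_1},\dots,a^r_{v_r}),
\]
where the sums are over $r$-tuples of distinct indices. Then $\Prob(|S|\geq t)\leq C_r\Prob(C_r|S'|\geq t)$ for all $t>0$.
\end{lem}

\begin{lem}[Friedman~\cite{Fri,Bor}; Robinson and Wormald~\cite{RW}]\label{lem:random}
Fix $k\geq3$. With probability tending to $1$ as $n\to\infty$, a uniformly random $k$-regular graph $G$ of order $n$ satisfies $\lambda(G)\leq2\sqrt{k-1}+0.01$ and, if $n$ is even, is class $1$.
\end{lem}

We also use two standard tools. By Bernstein's inequality, a sum of independent mean-zero variables, each at most $B$ in absolute value and with total variance at most $V$, exceeds $t$ in absolute value with probability at most $2\exp(-t^2/(2V+\frac23Bt))$. By the Lov\'asz local lemma (see \cite{AS}), if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ others, and $ep(d+1)\leq1$, then with positive probability none of them occurs.

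\section{A lower bound for general graphs}\label{sec:general}

We give each edge a uniformly distributed position within its matching, and couple the positions so that they never fall by much from an edge to an adjacent edge in the next matching. The coupling uses competing exponential clocks, a device familiar from randomised rounding (see, for example, \cite{BNS}).

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:general}.}}]
We may assume $c\geq2$. Let $N=m/c$, and use Lemma~\ref{lem:equit} to partition $E(G)$ into matchings $M_i$, $i\in\Z_c$, with sizes within $1$ of $N$. Form a digraph on $E(G)$ with an arc $e\to e'$ whenever $e\in M_i$ and $e'\in M_{i+1}$ are adjacent. All its in-degrees and out-degrees are at most $2$.

Fix $\eta\in(0,1)$ and let $\kappa=2/(1-\eta)$. Consider the random walk that, before each step, stops for good with probability $\eta$. In a step it moves to each out-neighbour with probability $\frac12$, and stays where it is with any remaining probability. Let $p(e,x)$ be the probability that the walk started at $e$ stops at $x$. Then
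\[
\sum_xp(e,x)=1,\qquad\text{and}\qquad p(e,x)\geq p(e',x)/\kappa\quad\text{whenever }e\to e'.
\]
Let $\xi_x$, $x\in E(G)$, be independent exponential variables of mean $1$, and put
\[
T(e)=\min_{x:\,p(e,x)>0}\frac{\xi_x}{p(e,x)},\qquad f(e)=1-\exp(-T(e)).
\]
Then $T(e)$ is exponential of mean $1$, so $f(e)$ is uniform on $[0,1]$. If $e\to e'$, then $T(e)\leq\kappa T(e')$ and hence
\begin{equation}\label{eq:drop}
f(e)-f(e')\leq\gamma,\qquad\text{where }\gamma=\max_{0\leq y\leq1}(y-y^\kappa).
\end{equation}

For a positive integer $R$, define $T_R(e)$ by restricting the minimum to those $x$ within distance $R$ of $e$ in the digraph, ignoring directions. The minimum defining $T(e)$ is attained at $x$ with probability $p(e,x)$, so $\Prob(T_R(e)\neq T(e))\leq(1-\eta)^R$. If $e$ and $e'$ are more than $2R$ apart, then $T_R(e)$ and $T_R(e')$ are independent, and so, for $z\in[0,1]$, the indicators of $f(e)\leq z$ and $f(e')\leq z$ have covariance at most $4(1-\eta)^R$. The number of $e\in M_i$ with $f(e)\leq z$ therefore has mean $z|M_i|$ and variance at most
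\[
5^{2R}|M_i|+4(1-\eta)^R|M_i|^2,
\]
which is $o(N^2)$ if $R$ tends to infinity slowly. Apply Chebyshev's inequality for each $i$ and each $z$ in a grid whose mesh tends to zero slowly. By monotonicity in $z$, there is an outcome in which this number is $zN+o(N)$ uniformly in $i$ and $z\in[0,1]$.

Order each $M_i$ by increasing $f$, breaking ties arbitrarily. Then $\ell_i(e)=f(e)N+o(N)$, so \eqref{eq:drop} and Lemma~\ref{lem:concat} give $\cms(G)\geq(1-\gamma)N-o(N)$. Finally, $\gamma\to\frac14$ as $\eta\to0$.
\end{proof}

\section{Ordering with a given schedule}\label{sec:given}

For large $k$ we choose the matchings as well as their orderings. Our model is the classical round robin on $\Z_q$, in which the pair $\{a,a'\}$ plays in round $a+a'$ and each round is sorted by the distance between $a$ and $a'$. Rotational constructions of this kind underlie the known results for complete graphs \cite{Als,BKMS,Suk}.

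Let $G$ be a $k$-regular graph of order $n$, let $q$ be an integer with $2\leq q\leq\sqrt k$, and let $A\geq1$. A \emph{$(q,A)$-schedule} of $G$ consists of a label $a_v\in\Z_q$ for each vertex $v$ and a decomposition of $G$ into spanning subgraphs $G_t$, $t\in\Z_q$, with the following properties.
\begin{itemize}[itemsep=0mm]
\item[(S1)] For each cyclic interval $I\subseteq\Z_q$, the number of vertices with label in $I$ is within $n/q$ of $|I|n/q$.
\item[(S2)] If $uv\in E(G_t)$, then $a_u+a_v\in\{t-1,t\}$.
\item[(S3)] Every degree in every $G_t$ is within $Ak/q^2$ of $k/q$.
\end{itemize}
In this section and the next, all constants implied by $O(\cdot)$ are absolute.

\begin{prop}\label{prop:schedule}
If $G$ has a $(q,A)$-schedule, then $\cms(G)\geq\frac n2-O(An/q)$.
\end{prop}

\begin{proof}
We may assume $A\leq q/2$. By (S3), each $G_t$ has at least $\frac{kn}{2q}(1-\frac Aq)$ edges. By Lemma~\ref{lem:equit}, these can be partitioned into at most $\frac kq(1+\frac Aq)+1\leq\frac kq(1+\frac{2A}q)$ matchings whose sizes differ by at most $1$. Each of these matchings has $\frac n2-O(An/q)$ edges, and so misses $O(An/q)$ vertices. List the matchings of $G_0$, then those of $G_1$, and so on.

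Let $\|x\|$ be the cyclic distance from $x\in\Z_q$ to $0$, and put $b(uv)=\|a_u-a_v\|$ and $p_t(v)=\|2a_v-t\|$. Since $2a_v-t=(a_v-a_u)+(a_u+a_v-t)$, property (S2) gives
\begin{equation}\label{eq:width}
|b(e)-p_t(v)|\leq1\quad\text{whenever $e\in E(G_t)$ is incident with $v$.}
\end{equation}
For $-2\leq z\leq\frac q2+1$, the set $\{a:\|2a-t\|\leq z\}$ is a union of at most two cyclic intervals and has size $2z+O(1)$. By (S1), there are thus $2zn/q+O(n/q)$ vertices with $p_t(v)\leq z$. It follows from \eqref{eq:width} that, for $-1\leq z\leq\frac q2$, each of our matchings has $zn/q+O(An/q)$ edges with $b(e)\leq z$.

Order each matching by increasing $b$, so that an edge $e$ has position $b(e)n/q+O(An/q)$ in its matching. Suppose that $e$ and $e'$ share a vertex $v$ and lie in cyclically consecutive matchings. Then $|b(e)-b(e')|\leq3$, by \eqref{eq:width} and because $|p_t(v)-p_{t+1}(v)|\leq1$. So Lemma~\ref{lem:concat} applies with $D=O(An/q)$.
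\end{proof}

\section{Finding a schedule}\label{sec:find}

Throughout this section $k$ is sufficiently large and $L=\log k$. We choose the labels at random. Placing each edge $uv$ in $G_{a_u+a_v}$ would give degrees that fluctuate by about $\sqrt{k/q}$, which is too much for our purposes. We reduce the fluctuation to $O(L)$ by postponing a suitable set of edges by one round. The following estimate controls the errors.

\begin{lem}\label{lem:chaos}
There is an absolute constant $K\geq1$ with the following property. Let $(a_v)$ be a finite family of independent, identically distributed random variables, and let $r\leq3$. Let $F$ be a set of $r$-tuples of distinct indices in which each coordinate has at most $k$ possible values once the preceding coordinates are given. For $1\leq i\leq r$, suppose that $|f_i|\leq1$, $\E f_i(a_v)=0$ and $d_i\geq\max\{L,k\E f_i(a_v)^2\}$. Then, with probability at least $1-k^{-20}$,
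\begin{equation}\label{eq:chaos}
\Big|\sum_{(v_1,\dots,v_r)\in F}\ \prod_{i=1}^rf_i(a_{v_i})\Big|\leq K\prod_{i=1}^r\sqrt{d_iL}.
\end{equation}
\end{lem}

\begin{proof}
Consider a sum of at most $k$ terms $b_vf_i(a_v)$, with distinct indices $v$ and fixed coefficients $|b_v|\leq B$. Since $d_i\geq L$, Bernstein's inequality shows that its absolute value exceeds $100B\sqrt{d_iL}$ with probability at most $2k^{-100}$.

Now replace $a_{v_i}$ in \eqref{eq:chaos} by $a^i_{v_i}$, as in Lemma~\ref{lem:decouple}, and sum over $v_r$ first, then over $v_{r-1}$, and so on. In each sum over $v_i$ the coefficients depend only on the copies $a^{i+1},\dots,a^r$, so we may condition on those copies and use the preceding bound. There are at most $1+k+k^2$ such sums. Hence the decoupled sum is at most $100^r\prod_i\sqrt{d_iL}$ in absolute value, except with probability at most $6k^{-98}$. Lemma~\ref{lem:decouple} completes the proof.
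\end{proof}

\begin{lem}\label{lem:find}
Every $k$-regular graph $G$ has a $(q,A)$-schedule with $q=\big\lfloor\frac1{8K}\sqrt{k/L}\big\rfloor$ and $A=O(1)$.
\end{lem}

\begin{proof}
Let $\mu=k/q$ and $W=\sqrt{\mu L}$. Note that $K\sqrt{kL}\leq\mu/8$, and that $W/\mu\to0$ as $k\to\infty$.

\textbf{The labels.} Choose the $a_v\in\Z_q$ independently and uniformly. For $j\in\Z_q=\{0,\dots,q-1\}$ define
\[
\chi_j(v)=\one[a_v=j]-\tfrac1q,\qquad\psi_j=\chi_0+\dots+\chi_j,\qquad\zeta_j=\chi_j-\chi_{j-1}.
\]
Because $\psi_{q-1}=0$, we have $\psi_j-\psi_{j-1}=\chi_j$ for all $j\in\Z_q$. These $3q$ functions of $a_v$ satisfy the hypotheses of Lemma~\ref{lem:chaos}, with $d_i=k$ for the $\psi_j$ and $d_i=2\mu$ for the others. For each vertex $u$, so do the sets $F_1(u)=N(u)$ and
\begin{align*}
F_2(u)&=\{(v,w):v\in N(u),\ w\in N(v)\},\\
F_3(u)&=\{(v,w,x):(v,w)\in F_2(u),\ x\in N(v)\setminus\{w\}\},\\
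F_3'(u)&=\{(v,w,x):(v,w)\in F_2(u),\ x\in N(w)\setminus\{v\}\}.
\end{align*}
Let $B_u$ be the event that \eqref{eq:chaos} fails for one of these four sets and some choice of functions from our list. Then $\Prob(B_u)\leq4(3q)^3k^{-20}\leq k^{-17}$. Since $B_u$ depends only on the labels within distance $3$ of $u$, it is mutually independent of all but at most $2k^6$ of the other events. By the local lemma we can fix labels for which no $B_u$ occurs. Each of the sums in question is then bounded by a constant times a product, with one factor $\mu$ for each $\psi$ and one factor $W$ for each $\chi$ or $\zeta$.

Let $N_u(j)$ be the set of neighbours of $u$ with label $j$, and let $P_u(j)=\frac1\mu\sum_{v\in N(u)}\psi_j(v)$. The bounds for $F_1(u)$ give
\begin{equation}\label{eq:P}
|P_u(j)|\leq\tfrac18,\qquad|N_u(j)|-\mu=\mu\big(P_u(j)-P_u(j-1)\big)=O(W).
\end{equation}
By regularity, $k\sum_{v\in V(G)}\psi_j(v)=\mu\sum_{u\in V(G)}P_u(j)$. Thus $|\sum_{v\in V(G)}\psi_j(v)|\leq\frac n{8q}$ for all $j$, and (S1) follows.

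\textbf{A correction term.} For $i,j\in\Z_q$ let
\[
Q_u(i,j)=-\frac1\mu\sum_{v\in N(u)}\chi_j(v)\Big(\frac12+P_u(j)+P_v(i)\Big).
\]
We claim that, for all $u$, $i$ and $j$,
\begin{align}
Q_u(i,j)&=O(W/\mu),\label{eq:Q1}\\
Q_u(i,j)-Q_u(i-1,j)&=O(L/\mu),\label{eq:Q2}\\
\sum_{v\in N(u)}\zeta_j(v)Q_v(j,i)&=O(L).\label{eq:Q3}
\end{align}
The first of these follows from \eqref{eq:P} and the bound $\sum_{F_2(u)}\chi_j(v)\psi_i(w)=O(W\mu)$. The left side of \eqref{eq:Q2} equals $-\mu^{-2}\sum_{F_2(u)}\chi_j(v)\chi_i(w)$, which is $O(W^2/\mu^2)=O(L/\mu)$. Expanding the definitions, the negative of the left side of \eqref{eq:Q3} is
\begin{multline*}
\frac1{2\mu}\sum_{F_2(u)}\zeta_j(v)\chi_i(w)+\frac1{\mu^2}\sum_{F_3(u)}\zeta_j(v)\chi_i(w)\psi_i(x)+\frac1{\mu^2}\sum_{F_3'(u)}\zeta_j(v)\chi_i(w)\psi_j(x)\\
+\frac1{\mu^2}\sum_{F_2(u)}\zeta_j(v)\chi_i(w)\big(\psi_i(w)+\psi_j(v)\big).
\end{multline*}
The first three terms are $O(W^2/\mu)=O(L)$. The last is $O(1)$, because by \eqref{eq:P} the sums of $|\zeta_j|$ and of $|\chi_i|$ over any neighbourhood are $O(\mu)$. This proves the claim.

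\textbf{Postponing edges.} Give each edge $uv$ the weight
\[
y_{uv}=\tfrac12+P_u(a_v)+P_v(a_u)+Q_u(a_u,a_v)+Q_v(a_v,a_u).
\]
This is symmetric in $u$ and $v$, and lies in $[0,1]$ by \eqref{eq:P} and \eqref{eq:Q1}. Fix a vertex $u$, let $i=a_u$, and put
\[
Y(j)=\sum_{v\in N_u(j)}y_{uv},\qquad R(j)=\sum_{v\in N_u(j)}Q_v(j,i).
\]
Writing $\one[a_v=j]=\chi_j(v)+\frac1q$, we obtain
\[
\sum_{v\in N_u(j)}\Big(\frac12+P_u(j)+P_v(i)\Big)=-\mu Q_u(i,j)+\mu P_u(j)+c_u,
\]
where $c_u=\frac\mu2+\frac1q\sum_{v\in N(u)}P_v(i)$ does not depend on $j$. Therefore
\[
Y(j)=c_u+\mu P_u(j)+\big(|N_u(j)|-\mu\big)Q_u(i,j)+R(j).
\]
The third term is $O(L)$ by \eqref{eq:P} and \eqref{eq:Q1}. By \eqref{eq:Q2} and \eqref{eq:Q3},
\[
R(j)-R(j-1)=\sum_{v\in N(u)}\zeta_j(v)Q_v(j,i)+\sum_{v\in N_u(j-1)}\big(Q_v(j,i)-Q_v(j-1,i)\big)=O(L).
\]
Using \eqref{eq:P} once more, we conclude that
\begin{equation}\label{eq:Y}
Y(j)-Y(j-1)=|N_u(j)|-\mu+O(L).
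\end{equation}

Each edge lies in two of the sets $\{uv:v\in N_u(j)\}$, as $u$ and $j$ vary. Apply Lemma~\ref{lem:BF} to these sets to round $y$ to $\hat y$, and place $uv$ in $G_t$ for $t=a_u+a_v+\hat y_{uv}$. Then (S2) holds. By \eqref{eq:Y}, the degree of $u$ in $G_{a_u+j}$ is
\[
|N_u(j)|-Y(j)+Y(j-1)+O(1)=\mu+O(L).
\]
Since $L\leq k/q^2$, property (S3) holds with $A=O(1)$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:large}.}}]
For large $k$, combine Lemma~\ref{lem:find} with Proposition~\ref{prop:schedule}. The finitely many remaining values of $k$ are covered by increasing $C$.
\end{proof}

\section{Upper bounds for expanders}\label{sec:upper}

Let $G$ be a $k$-regular graph with $k\geq3$, $n$ vertices and $m$ edges, and let $s=\cms(G)$. Define the \emph{slack} $\sigma(G)=m/s-k$. Then $s=\frac{kn}{2(k+\sigma(G))}$, and $\sigma(G)\geq0$ because $s\leq n/2$. To bound the slack from below, we associate with each vertex a particle that moves monotonically around the circle $\T=\R/\Z$.

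Extend an optimal ordering to a sequence $(e_i)_{i\in\Z}$ of period $m$, and say that $e_i$ is \emph{active} during the time interval $[\frac im,\frac{i+s}m)$. At each time the active edges form a matching of size $s$.

\begin{lem}\label{lem:phases}
Let $\sigma=\sigma(G)$. There are nondecreasing functions $\theta_v:\R\to\R$, for $v\in V(G)$, such that for all $t\in\R$ and $h>0$:
\begin{itemize}[itemsep=0mm]
\item[\textup{(a)}] $\theta_v(0)\in(-1,0]$ and $\theta_v(t+1)=\theta_v(t)+\sigma$;
\item[\textup{(b)}] $\frac1n\sum_v(\theta_v(t+h)-\theta_v(t))=\sigma h$;
\item[\textup{(c)}] if $uv$ is active at time $t$ then $\theta_u(t)=\theta_v(t)$ in $\T$, and the $s$ active edges give in this way each of the values $0,\frac1s,\dots,\frac{s-1}s$ once.
\end{itemize}
\end{lem}

\begin{proof}
Let $(i_j)_{j\in\Z}$ list in increasing order the indices of the edges incident with $v$, where $i_0$ is the least one exceeding $-s$. Then $i_{j+1}\geq i_j+s$ and $i_{j+k}=i_j+m$. Put
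\[
\theta_v(t)=\begin{cases}i_j/s-j&\text{if }i_j\leq mt\leq i_j+s,\\ mt/s-j-1&\text{if }i_j+s\leq mt\leq i_{j+1}.\end{cases}
\]
This function is continuous and nondecreasing, and (a) and (c) are immediate. At almost every time, $2s$ of the functions have slope $0$ and the others have slope $m/s$. The average slope is $(1-\frac{2s}n)\frac ms=\sigma$, which gives (b).
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:upper}(i).}}]
Suppose that $\sigma=\sigma(G)<\frac1{20}$. Then $s\geq2$, as $n\geq4$. For each edge $uv$, the function $\theta_u-\theta_v$ takes an integer value somewhere in $[0,1]$, so by (a) its value at $0$ is within $\sigma$ of an integer. Let $z_v=\exp(2\pi\mathrm i\,\theta_v(0))$. By (c), the mean of the $z_v$ has modulus at most $1-\frac{2s}n=\frac\sigma{k+\sigma}\leq\frac1{61}$. Let $M$ be the adjacency matrix of $G$. Splitting $z$ into a constant vector and a vector orthogonal to it gives
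\[
\cos\frac\pi{10}\leq\frac{z^*Mz}{kn}\leq\frac1{61^2}+\frac{\lambda(G)}k<0.951.
\]
This is a contradiction, since $\cos\frac\pi{10}>0.951$.
\end{proof}

For part (ii) we pass to a limit. Limits of particle trajectories are used in a similar spirit in the study of random sorting networks~\cite{AHRV}.

\begin{lem}\label{lem:limit}
Suppose there is a sequence of regular graphs $G$, of degrees $k\geq3$, along which $\lambda(G)/k\to0$, $\sigma(G)\leq\frac32$ and $\sigma(G)\to\sigma$. Then there are random nondecreasing right-continuous functions $\theta,\tilde\theta:\R\to\R$ and a random time $\tau\in[0,1]$ with the following properties.
\begin{itemize}[itemsep=0mm]
\item[\textup{(L1)}] $\theta$, $\tilde\theta$ and $\tau$ are pairwise independent, and $(\theta,\tilde\theta,\tau)$ has the same law as $(\tilde\theta,\theta,\tau)$.
\item[\textup{(L2)}] $\theta(t+1)=\theta(t)+\sigma$ and $\E(\theta(t+h)-\theta(t))=\sigma h$ for all $t\in\R$ and $h>0$.
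\item[\textup{(L3)}] $(\tau,\theta(\tau))$ is uniform on $[0,1]\times\T$, and almost surely $\theta(\tau)=\tilde\theta(\tau)$ in $\T$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\lambda(G)\geq1$, we have $k\to\infty$, and hence $s\to\infty$. Let $\Omega$ be the space of nondecreasing right-continuous functions $[0,1)\to[-1,2]$ with the $L^1$ metric. It is compact by Helly's selection theorem. In each graph, choose an ordered pair $(u,v)$ of adjacent vertices uniformly, and then choose $\tau$ uniformly from the times in $[0,1)$ at which $uv$ is active. Along a subsequence, $(\theta_u,\theta_v,\tau)$ converges in law on $\Omega^2\times[0,1]$ to some $(\theta,\tilde\theta,\tau)$, which has the symmetry in (L1).

For continuous $f,g:\Omega\to[-1,1]$, the covariance of $f(\theta_u)$ and $g(\theta_v)$ is at most $\lambda(G)/k$ in absolute value. So $\theta$ and $\tilde\theta$ are independent. Given $u$, the time $\tau$ is uniform on a set of measure $k/(k+\sigma(G))\to1$. So in the limit $\tau$ is uniform and independent of $\theta$, and (L1) holds.

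The evaluation map $(\vartheta,t)\mapsto\vartheta(t)$ is continuous at every pair for which $t\in(0,1)$ is a continuity point of $\vartheta\in\Omega$. By (L1), both $(\theta,\tau)$ and $(\tilde\theta,\tau)$ are almost surely such pairs. In each graph, given $\tau$, the edge $uv$ is uniform among the active edges. Thus (L3) follows from Lemma~\ref{lem:phases}(c) and the continuous mapping theorem.

The functional $\sup\vartheta-\inf\vartheta$ is lower semicontinuous on $\Omega$, so it is almost surely at most $\sigma$ at $\theta$ and $\tilde\theta$. Hence these functions remain nondecreasing when extended to $\R$ by the rule $\vartheta(t+1)=\vartheta(t)+\sigma$. Integrals over subintervals are continuous on $\Omega$, so Lemma~\ref{lem:phases}(b) shows that $\E\theta(t)-\sigma t$ is almost everywhere equal to a constant. By right-continuity it is constant, and (L2) holds.
\end{proof}

\begin{prop}\label{prop:limit}
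If $\theta$, $\tilde\theta$ and $\tau$ are as in Lemma~\ref{lem:limit}, then $\sigma\geq\frac32$.
\end{prop}

The idea is that two independent particles meet, and so each overtakes the other at least once per period. This accounts for one unit of slack. Motion that two nearby particles have in common produces no overtaking, and we show that it accounts for at least another half.

\begin{proof}
Monotone functions are differentiable almost everywhere, so by (L1) the speeds $X=\theta'(\tau)$ and $Y=\tilde\theta'(\tau)$ exist almost surely. Let $\rho_{t,\phi}$ be the conditional law of $X$ given that $(\tau,\theta(\tau))=(t,\phi)\in[0,1]\times\T$. By (L1) and (L3), it is also the conditional law of $Y$. Define a probability measure on $\mathcal W=[0,1]\times\T\times[0,\infty)^2$ by
\[
d\nu=dt\,d\phi\,\rho_{t,\phi}(dx)\,\rho_{t,\phi}(dy).
\]
For $h>0$ let
\[
X_h(t)=\frac{\theta(t+h)-\theta(t)}h,\qquad Y_h(t)=\frac{\tilde\theta(t+h)-\tilde\theta(t)}h,
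\]
and let $hZ_h(t)$ be the representative of $\tilde\theta(t)-\theta(t)$ modulo $1$ in $[-\frac12,\frac12)$. Define a measure $\nu_h$ on $\mathcal W\times\R$ by
\[
\int F\,d\nu_h=\frac1h\,\E\int_0^1F\big(t,\theta(t),X_h(t),Y_h(t),Z_h(t)\big)\,dt.
\]
We will repeatedly use the fact that, by (L1) and (L3), $\theta(t)$ and $\tilde\theta(t)$ are uniform in $\T$ for almost every $t$.

\textbf{Step 1.} \emph{As $h\to0$, the measures $\nu_h$ converge vaguely to $d\nu\,dz$.}
For every $R$, the set $\{|z|\leq R\}$ has $\nu_h$-measure at most $2R$. By the Stone--Weierstrass theorem it therefore suffices to consider test functions $f(t,\phi,x)g(y)b(z)$ whose factors are continuous and compactly supported. For almost every $t$, the conditional expectation of $|b(Z_h(t))|/h$ given either $\theta$ or $\tilde\theta$ is at most $\int|b|$. So, by bounded convergence, replacing $X_h(t)$ by $\theta'(t)$ and then $Y_h(t)$ by $\tilde\theta'(t)$ changes the integral by $o(1)$. For small $h$, the resulting integral is
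\[
\iiint\bar f(t,\phi)\,\bar g(t,\phi+hz)\,b(z)\,dt\,d\phi\,dz,
\]
where $\bar f(t,\phi)=\int f(t,\phi,x)\,\rho_{t,\phi}(dx)$ and $\bar g(t,\phi)=\int g\,d\rho_{t,\phi}$. This has the required limit because translation is continuous in $L^1$.

\textbf{Step 2.} \emph{The law of $(\tau,\theta(\tau),X,Y)$ has a density $w$ with respect to $\nu$, and $w\leq|x-y|$. In particular, $X\neq Y$ almost surely.}
This is an estimate of Kac--Rice type. Let $F\geq0$ be continuous and compactly supported on $\mathcal W$, and let $\eta>0$. Let $J\subseteq\mathcal W\times\R$ be the closed set on which $z$ is within $\eta$ of the segment joining $0$ to $x-y$. By (L3) and differentiability at $\tau$, almost surely we have, uniformly for $t\in[\tau-h,\tau]$ as $h\to0$,
\[
\theta(t)\to\theta(\tau),\quad X_h(t)\to X,\quad Y_h(t)\to Y,\quad Z_h(t)=(X-Y)\frac{\tau-t}h+o(1).
\]
Retain only these $t$ in the definition of $\nu_h$, and apply Fatou's lemma. As $F\one_J$ is upper semicontinuous and compactly supported, Step~1 then gives
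\[
\E F(\tau,\theta(\tau),X,Y)\leq\liminf_{h\to0}\int F\one_J\,d\nu_h\leq\int F\cdot(|x-y|+2\eta)\,d\nu.
\]
Letting $\eta\to0$ proves the assertion.

\textbf{Step 3.} \emph{We have $\sigma\geq1+\int\min\{x,y\}\,d\nu$.}
Let $h\to0$ through reciprocals of integers. For almost every $t$, the expected number of integers $j$ satisfying
\begin{equation}\label{eq:sweep}
\theta(t)<\tilde\theta(t)+j<\theta(t+h)
\end{equation}
is $\sigma h$, by independence and (L2). Let $D=\theta-\tilde\theta$, a function of period $1$. Let $A_h$ be the set of $t\in[0,1)$ for which \eqref{eq:sweep} has a solution $j<D(t+h)$, and let $B_h$ be the set for which it has a solution $j>D(t+h)$. Writing $|\cdot|$ for Lebesgue measure, we have
\begin{equation}\label{eq:AB}
\E|A_h|+\E|B_h|\leq\sigma h.
\end{equation}

If $D(t)<j<D(t+h)$ for an integer $j$, then $t\in A_h$, since $\tilde\theta$ is nondecreasing. Almost surely, $j=D(\tau)$ is an integer and $D'(\tau)\neq0$, so $D<j$ on some interval and $D>j$ on another. Also, almost surely, $D(t)\notin\Z$ for almost every $t$. Hence, once $h$ is small enough, for almost every $t_0\in[0,h)$ the periodic sequence $(D(t_0+ih))_{i\in\Z}$ avoids $j$ and has terms on both sides of $j$. It then steps upwards across $j$ in each period, and so $|A_h|\geq h$. Fatou's lemma gives $\liminf\E|A_h|/h\geq1$.

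If $0<Z_h(t)<X_h(t)<Z_h(t)+Y_h(t)$, then $t\in B_h$. The set $\{0<z<x<z+y\}$ is open, and for fixed $x$ and $y$ it is an interval of length $\min\{x,y\}$. By Step~1, $\liminf\E|B_h|/h\geq\int\min\{x,y\}\,d\nu$. The assertion now follows from \eqref{eq:AB}.

\textbf{Step 4.} \emph{We have $\int\min\{x,y\}\,d\nu\geq\frac12$.}
For almost every $(t,\phi)$, writing $\rho=\rho_{t,\phi}$, the measure $w\,\rho(dx)\rho(dy)$ is the conditional law of $(X,Y)$, and so both its marginals are $\rho$. Fix such a point and let $H(z)=\rho([0,z])$. Choose $z_0\geq0$ and $g:[0,\infty)\to[0,1]$ so that $g=1$ below $z_0$, $g=0$ above $z_0$, and $\int g\,d\rho=\frac23$. Since $g(x)g(y)\geq g(x)+g(y)-1$, Step~2 gives
\begin{align*}
\frac13\leq\iint g(x)g(y)\,w\,\rho(dx)\rho(dy)&\leq\iint g(x)g(y)\,|x-y|\,\rho(dx)\rho(dy)\\
&=\int_0^{z_0}2H(z)\big(\tfrac23-H(z)\big)\,dz.
\end{align*}
Now $2H(\frac23-H)\leq\frac23(1-H)^2$, the difference being $\frac23(1-2H)^2$. Hence
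\[
\iint\min\{x,y\}\,\rho(dx)\rho(dy)=\int_0^\infty(1-H(z))^2\,dz\geq\frac12.
\]
Integrating over $(t,\phi)$ completes this step, and Step~3 then gives $\sigma\geq\frac32$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:upper}(ii).}}]
If no suitable $\delta$ exists, there is a sequence of regular graphs along which $\lambda(G)/k\to0$ and $0\leq\sigma(G)<\frac32-\varepsilon$. Pass to a subsequence on which $\sigma(G)$ converges. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:limit} the limit is at least $\frac32$, a contradiction.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:main}.}}]
The lower bounds follow from Theorem~\ref{thm:large} and from Theorem~\ref{thm:general} with $m=kn/2$ and $c\in\{k,k+1\}$. Let $\sigma_k$ be the infimum of $\min\{\frac32,\sigma(G)\}$ over all $k$-regular graphs with $\lambda(G)\leq2\sqrt{k-1}+0.01$. The ratio $(2\sqrt{k-1}+0.01)/k$ is less than $0.95$ for $k\geq3$ and tends to $0$, so Theorem~\ref{thm:upper} shows that $\sigma_k\geq\frac1{20}$ and $\sigma_k\to\frac32$. By Lemma~\ref{lem:random}, such graphs exist for all large $n$ with $nk$ even, and can be taken to be class 1 when $n$ is even. Together with the upper bound in \eqref{eq:old}, this gives the stated upper bounds.
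\end{proof}

\section{Conclusion}

Table~\ref{tab} compares the coefficients of $n$ given by Theorem~\ref{thm:main} with those in \eqref{eq:old} and \eqref{eq:old1}. For small $k$ it uses only $\sigma_k\geq\frac1{20}$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{$\cms(n,k)$}&\multicolumn{2}{c}{$\cms_1(n,k)$}\\
$k$&\cite{HM}&Theorem~\ref{thm:main}&\cite{HM}&Theorem~\ref{thm:main}\\\hline
$3$&$[\frac14,\frac38]$&$[\frac9{32},\frac38]$&$[\frac7{20},\frac12]$&$[\frac38,\frac{30}{61}]$\\
$4$&$[\frac{17}{65},\frac25]$&$[\frac3{10},\frac25]$&$[\frac13,\frac12]$&$[\frac38,\frac{40}{81}]$\\
$5$&$[\frac{55}{204},\frac5{12}]$&$[\frac5{16},\frac5{12}]$&$[\frac{17}{52},\frac12]$&$[\frac38,\frac{50}{101}]$\\\hline
$k\to\infty$&$[\frac{31}{98},\frac12]$&$\frac12$&$[\frac{31}{98},\frac12]$&$\frac12$
\end{tabular}
\caption{Ranges for the coefficient of $n$ when $n$ is large}\label{tab}
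\end{table}

For large $k$, and $n$ large in terms of $k$, the quantity $\frac12-\cms(n,k)/n$ lies between $(\frac34-o_k(1))/k$ and $C\sqrt{\log k/k}$. We have not determined its order. Also, because Theorem~\ref{thm:upper}(ii) is proved by compactness, we have no explicit degree beyond which the upper bound in \eqref{eq:old} ceases to be asymptotically sharp, and it may still be sharp for small $k$.

\begin{question}
Is there an absolute constant $\sigma$ such that $\cms(n,k)\geq\frac{kn}{2(k+\sigma)}-o(n)$ for every $k\geq3$? Does $\cms(n,3)=\frac38n-o(n)$ hold, as Horsley and Mammoliti asked?
\end{question}

\end{document}
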